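\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\ip[1]{\langle #1 \rangle}
\newcommand\lp[2]{\bigl[#1\bigr]_{#2}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Eh{\widehat{\E}}
\def\Sig{\varSigma}
\def\Sigh{\widehat{\Sig}}
\def\Sigl{\Sig_{\lambda}}
\def\Sh{\widehat{S}}
\def\dl{d_{1,\lambda}}
\def\dlt{\tilde{d}_{1,\lambda}}
\def\dll{d_{2,\lambda}}
\def\blh{\hat\beta_{\lambda}}
\def\bl{\beta_{\lambda}}
\def\bs{\beta_{\sharp}}
\def\erg{\varepsilon_{\operatorname{rg}}}
\def\es{\varepsilon_{\sharp}}
\def\Rk{\mathcal{R}}
\def\apl{\operatorname{approx}_{\lambda}}
\def\lin{\mathrm{lin}}
\def\rem{\mathrm{rem}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
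\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Two-sided random design analysis of ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work determines the out-of-sample error of the ridge estimator, up to a
factor tending to one, for covariates of bounded statistical leverage and
arbitrarily misspecified responses. The error is given by an explicit
bias-variance formula, centered at the solution of a population problem in
which points of high leverage are downweighted. If $\|x\|\le R$,
$\E[y^2]<\infty$, and $\lambda\ge R^2/n$, the formula gives the expected
error to relative accuracy $O(R^2/(\lambda n))$, with no further assumption.
Under the conditions of Hsu, Kakade, and Zhang, it also holds with
exponential tails, and improves their bound by as much as a power of $n$.
Without the reweighting, the formula can be wrong by a power of $n$ in either
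direction. The proofs combine an exact identity for the remainder with
decoupling and exchangeability.
\end{abstract}

\maketitle

\section{Introduction}

In random design regression, one observes independent copies
$(x_1,y_1),\dotsc,(x_n,y_n)$ of a covariate/response pair $(x,y)$, and an
estimator is judged by its mean squared error on a new pair, in excess of
that of the best linear predictor $\beta$. For the ridge estimator $\blh$,
this excess is $\|\blh-\beta\|_\Sig^2$, where $\Sig$ is the second moment of
$x$. The regression function need not be linear.

Under a fixed design, the expected excess error is an explicit sum of a bias
and a variance. Hsu, Kakade, and Zhang~\cite{HKZ} proved that, when $x$ has
bounded statistical leverage, the random design error is essentially at most
this sum plus a term for the approximation error. That result, like later
ones in comparable generality, is an upper bound. The known formulas with
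small \emph{relative} error require more structure, such as concentration
properties of the covariates.

This work gives such a formula under bounded leverage alone. Let
$\Sigl:=\Sig+\lambda I$, and define
\begin{gather}
w(x):=\frac{1}{1+\ip{x,\Sigl^{-1}x}/n},\qquad
\bs:=\arg\min_\theta\bigl\{\E[w(x)(\ip{\theta,x}-y)^2]
+\lambda\|\theta\|^2\bigr\},\label{eq:bs}\\
\Rk:=\|\bs-\beta\|_\Sig^2+\frac1n\,
\E\bigl[w(x)^2(y-\ip{\bs,x})^2\,\|\Sigl^{-1}x\|_\Sig^2\bigr].\label{eq:R}
\end{gather}
The analysis shows the following.
\begin{itemize}
\item Under the conditions and sample size of~\cite{HKZ}, the error obeys a
two-sided exponential tail bound around $\Rk$. This implies the error bound
of~\cite{HKZ} up to absolute constants, and can be smaller by a factor of
$\sqrt n$.
\item For every distribution with $\|x\|\le R$ and $\E[y^2]<\infty$, and
every $\lambda\ge R^2/n$,
\[
\E\|\blh-\beta\|_\Sig^2=\Bigl(1+O\Bigl(\frac{R^2}{\lambda n}\Bigr)\Bigr)\Rk .
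\]
The implied constant is absolute, and there is no logarithmic factor.
\item The weight $w$ has a negligible effect when the linear model is
correct, but otherwise it can determine the rate of convergence.
\end{itemize}

\medskip\noindent{\bf Outline.}
Section~\ref{sec:prelim} sets up the model and surveys earlier work.
Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies
them to a design with uneven leverage. Section~\ref{sec:proofs} contains the
proofs. The standard inequalities they use are stated in
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vectors lie in a finite-dimensional inner product space, whose dimension
enters the results only when $\lambda=0$. For an operator $M\succeq0$, write
$\|\theta\|_M^2:=\ip{\theta,M\theta}$, and let $\|M\|$ be the spectral norm.
The outer product is denoted by $\otimes$. For a random scalar or vector $X$,
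write $[X]_p:=(\E\|X\|^p)^{1/p}$. The letter $C$ stands for an absolute
constant that may change between occurrences.

\subsection{Linear regression and the ridge estimator}

Assume that $x$ and $y$ have finite second moments and, after restricting to
a subspace, that $\Sig:=\E[x\otimes x]$ is invertible. Let $\Eh$ be the
average over the sample, and $\Sigh:=\Eh[x\otimes x]$. For a fixed
$\lambda\ge0$, put
\[
\beta:=\Sig^{-1}\E[xy],\qquad \bl:=\Sigl^{-1}\E[xy],\qquad
\blh:=(\Sigh+\lambda I)^{-1}\Eh[xy],
\]
the last whenever the inverse exists. The fixed design bias is
$\erg:=\|\bl-\beta\|_\Sig^2$.

With $\bs$ as in~\eqref{eq:bs}, and writing $w$ for $w(x)$, define
\[
r:=y-\ip{\bs,x},\qquad \es:=\|\bs-\beta\|_\Sig^2,\qquad
U:=\E\bigl[w^2r^2\|\Sigl^{-1}x\|_\Sig^2\bigr],
\]
so that $\Rk=\es+U/n$. The normal equation for~\eqref{eq:bs} is
\begin{equation}\label{eq:normal}
\E[wrx]=\lambda\bs .
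\end{equation}

\subsection{Data model}

\subsubsection{Covariate model}

The two effective dimensions are
\[
\dl:=\tr(\Sig\Sigl^{-1})=\E\|\Sigl^{-1/2}x\|^2,\qquad
\dll:=\tr(\Sig^2\Sigl^{-2})=\E\|\Sigl^{-1}x\|_\Sig^2 ,
\]
and $\dlt:=\max\{\dl,1\}$. Always $\dll\le\dl$, and the ratio can be
arbitrarily small.

\begin{condition}[Bounded statistical leverage]\label{c:lev}
There is a finite $L$ with $\|\Sigl^{-1/2}x\|^2\le L$ almost surely.
\end{condition}

In the notation of~\cite{HKZ}, $L=\rho_\lambda^2\dl$. We write
$\gamma:=L/n$ throughout. If $\|x\|\le R$ and $\lambda>0$, then
$L=R^2/\lambda$ is admissible.

\subsubsection{Response model}

The approximation errors of $\bs$ and $\bl$ are
\[
a(x):=\E[y|x]-\ip{\bs,x},\qquad \apl(x):=\E[y|x]-\ip{\bl,x}.
\]
Of our three theorems, only Theorem~\ref{thm:tail} uses the next two
conditions.

\begin{condition}[Subgaussian noise]\label{c:noise}
There is a finite $\sigma\ge0$ with
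$\E[e^{s(y-\E[y|x])}|x]\le e^{s^2\sigma^2/2}$ for all $s\in\R$, almost surely.
\end{condition}

\begin{condition}[Bounded approximation error]\label{c:approx}
There is a finite $b$ with $\|w\,a(x)\Sigl^{-1/2}x\|\le b$ almost surely.
\end{condition}

Given Condition~\ref{c:lev}, Condition~\ref{c:approx} is equivalent to the
one in~\cite{HKZ}, namely $\|\apl(x)\Sigl^{-1/2}x\|\le B$ for some finite
$B$. The constants are compared in Remark~\ref{rem:compare}.

\subsection{Related work}

The bound of~\cite{HKZ} is recalled in Section~\ref{sec:review}. The
operator approach behind it also gives minimax rates over source and capacity
classes~\cite{CD07}, even with heavy-tailed noise~\cite{MMMG}. Such rates
describe the worst distribution in a class. For ordinary least squares, sharp
bounds under other conditions on the covariates are given
in~\cite{Oliveira,Mourtada}; our contribution mainly concerns $\lambda>0$.

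For $\|x\|\le R$, a correct linear model, and $\var(y|x)\le\sigma^2$,
Mourtada and Rosasco~\cite{MR} prove
\begin{equation}\label{eq:MR}
\E\|\blh-\beta\|_\Sig^2\le(1+\kappa)^2\bigl(\erg+\lambda\|\bl\|^2\bigr)
+(1+\kappa)\frac{\sigma^2\dl}{n},\qquad \kappa:=\frac{R^2}{\lambda n}.
\end{equation}
They point out that one would ideally remove the term $\lambda\|\bl\|^2$.
Va\v{s}kevi\v{c}ius and Zhivotovskiy~\cite{VZ} allow misspecification. For
$\lambda\gtrsim R^2/n$, they bound the error by a constant times the sum of
$\lambda\|\beta\|^2$ and the expected product of the squared residual with
the sample leverage. For bounded $\kappa$, Theorem~\ref{thm:exp} removes
$\lambda\|\bl\|^2$ from~\eqref{eq:MR}, replaces $\dl$ by $\dll$, and allows
misspecification. For small $\kappa$ it also gives the matching lower bound.

Relative approximations to the error were proved by Cheng and
Montanari~\cite{CM} and Misiakiewicz and Saeed~\cite{MS} under concentration
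assumptions on the features, and by Li, Gan, Shi, and Lin~\cite{LGSL} for
regular kernels with power-law spectra. The results of~\cite{CM,MS} reach the
interpolation regime, which ours do not. All of these formulas depend only on
the spectrum, the target coefficients, and the noise level.
Section~\ref{sec:app} shows that no such formula holds for all bounded
distributions.

The downweighting of high-leverage points has been observed before.
Shamir~\cite{Shamir} shows that, when finitely many coordinates are joined to
a nearly orthogonal high-dimensional part, the minimum norm interpolator tends
to a weighted least squares solution. Our examples use a design of his type.
Niu, Liao, Ling, and Mahoney~\cite{NLLM} approximate the expected inverse of a
subsampled Gram matrix using a self-consistent version of the weight $w$. Niu,
Garg, Derezi\'nski, and Liao~\cite{NGDL} study the resulting bias and the
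variance of subsampled ordinary least squares, with errors measured against
the total squared residual. Chang, Kuchibotla, and Rinaldo~\cite{CKR} correct
the second-order bias of misspecified least squares through a $U$-statistic
expansion, and Singh and Vijaykumar~\cite{SV} linearize the ridge estimator
around $\bl$. To our knowledge, the new step here is an expansion around
$\bs$ whose remainder is small compared with $\Rk$ itself, for every
distribution of bounded leverage.

\section{Random design regression}\label{sec:main}

\subsection{Review of the earlier bound}\label{sec:review}

Let $A:=\E\|\apl(x)\Sigl^{-1/2}x\|^2$. Assume
Conditions~\ref{c:lev}--\ref{c:approx}, $t\ge2$, and $n\ge6L(\log\dlt+t)$.
Theorem~2 of~\cite{HKZ} gives, with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:HKZ}
\|\blh-\beta\|_\Sig\le\sqrt{\erg}+C\Biggl(
\sigma\sqrt{\frac{\dll+\delta_{\mathrm f}\sqrt{\dl\dll}+t}{n}}
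+\sqrt{\frac{At}{n}}+\frac{Bt}{n}\Biggr).
\end{equation}
Here $\delta_{\mathrm f}$ is explicit, with leading term $O(\sqrt{Lt/n})$.
(The statement in~\cite{HKZ} uses the centered version of $A$, which is
smaller by at most $\erg$.) An approximation error of constant size thus
contributes $\dl t/n$ to the squared error.

\subsection{Expansion around the reweighted solution}

Write $\blh=\bs+\lin+\rem$, where
\[
\lin:=\Eh[wr\Sigl^{-1}x]-\mu,\qquad \mu:=\E[wr\Sigl^{-1}x].
\]
The first two terms account for $\Rk$.

\begin{proposition}[Decomposition]\label{p:dec}
Under Condition~\ref{c:lev},
$\E\|\bs+\lin-\beta\|_\Sig^2=\Rk-\|\mu\|_\Sig^2/n$, and
\[
\|\mu\|_\Sig/\sqrt n\le(\sqrt\gamma+\gamma)\sqrt\Rk,\qquad
\|\mu\|_\Sig/n\le2\gamma\sqrt\Rk .
\]
\end{proposition}

\begin{proposition}[Effect of reweighting]\label{p:shift}
Under Condition~\ref{c:lev},
\[
D:=\|\bs-\bl\|_{\Sigl}\le\min\Bigl\{\gamma\,[\apl(x)]_2,\
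\sqrt{\gamma(1+\gamma)A/n}\Bigr\}.
\]
\end{proposition}

Our first theorem compares the remainder with the linear term, moment by
moment, whatever the law of the response.

\begin{theorem}[Relative size of the remainder]\label{thm:rem}
Assume Condition~\ref{c:lev}. Let $p\ge2$, $n\ge pL$, and $\E|y|^p<\infty$.
Let $\mathcal E$ be the event $\Sigh+\lambda I\succeq0.07\,\Sigl$, and let
$\Sigh'$ be a copy of $\Sigh$ independent of the sample. Then
\[
\lp{\mathbf 1_{\mathcal E}\|\rem\|_\Sig}{p}\le
C\sqrt{p\gamma}\,\lp{\|\lin\|_{\Sigh'}}{p}
+\frac Cn\lp{\|\mu\|_{\Sigh'}}{p}.
\]
In particular, $\E[\mathbf 1_{\mathcal E}\|\rem\|_\Sig^2]\le C\gamma\Rk$.
\end{theorem}

\subsection{Random design ridge regression}

Replacing the noise variance by its upper bound $\sigma^2$ gives
\[
\bar U:=\E\bigl[w^2(a(x)^2+\sigma^2)\|\Sigl^{-1}x\|_\Sig^2\bigr]\ge U,
\qquad\bar\Rk:=\es+\bar U/n .
\]
We have $\bar\Rk=\Rk$ if the noise is $\mathcal N(0,\sigma^2)$, including the
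case $\sigma=0$. Deviations are governed by
\[
\nu:=\sigma^2+\bigl\|\E\bigl[w^2a(x)^2\,
\Sigl^{-1/2}x\otimes\Sigl^{-1/2}x\bigr]\bigr\|,
\]
which has a spectral norm where $A$ has a trace. The next theorem is our
improvement of~\eqref{eq:HKZ}.

\begin{theorem}[Ridge regression: tail bound]\label{thm:tail}
Fix $\lambda\ge0$ and $t\ge2$. Assume Conditions~\ref{c:lev}--\ref{c:approx}
and $n\ge6L(\log\dlt+t)$. Put
\[
\delta:=\sqrt{Lt/n},\qquad \tau:=\sqrt{\nu t/n}+bt/n .
\]
With probability at least $1-4e^{-t}$, the estimator $\blh$ is well defined
and satisfies all of the following.
\begin{enumerate}
\item \underline{Remainder}:
\[ \|\rem\|_\Sig\le C\Bigl(\delta\sqrt{\bar U/n}+\tau\Bigr). \]
\item \underline{Distance to the reweighted solution}:
\[ \|\blh-\bs\|_\Sig\le(1+C\delta)\sqrt{\bar U/n}+C\tau . \]
\item \underline{Two-sided bound on the error}:
\[
\bigl|\|\blh-\beta\|_\Sig^2-\Rk\bigr|\le
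C\bigl(\delta\bar\Rk+\tau\sqrt{\bar\Rk}+\tau^2\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the earlier bound]\label{rem:compare}
Define $\bar U_\lambda$, $\nu_\lambda$, and $\tau_\lambda$ as above, with
$\apl$ in place of $a$ and $B$ in place of $b$. The function $a-\apl$ has
$L^2$ norm at most $D$ and is bounded by $\sqrt LD$. So the substitution
changes $\sqrt{\bar U}$ and $\sqrt\nu$ by at most $\sqrt LD$, and one may take
$b=B+LD$. Since $Lt\le n$, part~(2) implies
\begin{equation}\label{eq:atbl}
\|\blh-\beta\|_\Sig\le\sqrt{\erg}+(1+C\delta)\sqrt{\bar U_\lambda/n}
+C\tau_\lambda+CD .
\end{equation}
Now $\bar U_\lambda\le\sigma^2\dll+A$, $\nu_\lambda\le\sigma^2+A$, and
$D\le\sqrt{A/n}$. Hence~\eqref{eq:atbl} implies~\eqref{eq:HKZ}, without the
term containing $\delta_{\mathrm f}$.
\end{remark}

\begin{remark}[Simplified form]
If $|\apl(x)|\le a_0$, then $\bar U_\lambda\le(\sigma^2+a_0^2)\dll$,
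$\nu_\lambda\le\sigma^2+a_0^2$, $D\le\gamma a_0$, and one may take
$B=a_0\sqrt L$. Then~\eqref{eq:atbl} gives
\begin{equation}\label{eq:simple}
\|\blh-\beta\|_\Sig^2\le C\Bigl(\erg+(\sigma^2+a_0^2)\frac{\dll+t}{n}
+a_0^2\frac{L^2}{n^2}\Bigr).
\end{equation}
When $L=O(\dl)$, the cost of approximation error therefore falls from
$\dl t/n$ to $(\dll+t)/n+(\dl/n)^2$. Example~\ref{ex:1} shows that the last
term is needed.
\end{remark}

\subsection{Bounded covariates}

For bounded covariates, the expected error can be determined without the
event $\mathcal E$ and without the logarithm in the sample size.

\begin{theorem}[Ridge regression: expected error]\label{thm:exp}
Assume $\|x\|\le R$ almost surely, $\E[y^2]<\infty$, $\lambda>0$, and $n\ge3$.
Let $\kappa:=R^2/(\lambda n)$, and let $L\le R^2/\lambda$ satisfy
Condition~\ref{c:lev}, so that $\gamma\le\kappa$.
\begin{enumerate}
\item \underline{Remainder}:
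\[ \E\|\rem\|_\Sig^2\le C(1+\kappa)^4\,\gamma\,U/n . \]
\item \underline{Two-sided bound on the error}:
\[ \bigl|\E\|\blh-\beta\|_\Sig^2-\Rk\bigr|\le C\kappa(1+\kappa)^4\,\Rk . \]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with fixed design]
Suppose $\E[y|x]=\ip{\beta,x}$ and $\kappa\le1$. Then $[\apl(x)]_2^2=\erg$,
so $|\sqrt{\es}-\sqrt{\erg}|\le\gamma\sqrt{\erg}$ by
Proposition~\ref{p:shift}. Also $1/(1+\gamma)\le w\le1$, and $a(x)$
contributes at most $\gamma\es$ to $U/n$. Therefore
\[
\E\|\blh-\beta\|_\Sig^2=(1+O(\kappa))\Bigl(\erg+\frac1n
\E\bigl[\var(y|x)\|\Sigl^{-1}x\|_\Sig^2\bigr]\Bigr).
\]
If $\var(y|x)=\sigma^2$, the last factor is exactly the fixed design error
$\erg+\sigma^2\dll/n$. This is the sharp form of~\eqref{eq:MR}.
\end{remark}

\begin{remark}[Tightness and scope]
The order $\kappa$ in part~(2) is attained. If $x=1$, $\lambda=1$, and $y$ is
a random sign, then $\kappa=1/n$ and the expected error is
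$1/(4n)=(1+\kappa/2)^2\Rk$. On the other hand, our lower bounds are
informative only when $L/n$ is small, and our constants, unlike those
of~\cite{HKZ,MR}, are not made explicit.
\end{remark}

\section{Application to a design with uneven leverage}\label{sec:app}

Fix $\alpha\in[1/2,1)$, set $\lambda=n^{-\alpha}$, and let $n\to\infty$. Let
$s$ be uniform on $\{0,1\}$, let $\omega$ be an independent uniformly random
signed coordinate vector in $\R^{n^2}$, and put $x:=(1,s\omega)$. Then
$\Sig=\diag(1,I/(2n^2))$ and $\kappa=2n^{\alpha-1}\to0$. By
Theorem~\ref{thm:exp}, $\E\|\blh-\beta\|_\Sig^2\sim\Rk$ for every choice of
response.

Direct calculation gives $\|\Sigl^{-1}x\|_\Sig^2\to1$ uniformly, so
$\dll\to1$, whereas $\dl\sim n^\alpha/2$ and one may take $L\sim n^\alpha$.
The weight takes a value $w_s\to1$ that depends only on $s$, with
$w_0-w_1\sim n^{\alpha-1}$. For the response $y=c+1-2s$, we have
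$\beta=(c,0)$, and~\eqref{eq:normal} gives
\[
\bs-\beta=\Bigl(\frac{(w_0-w_1)/2-\lambda c}{\E[w]+\lambda},\,0\Bigr).
\]
In each example below, $r^2\to1$ uniformly, so $U\to1$.

\begin{example}\label{ex:1}
Let $c=0$. Then $\erg=0$, but
\[
\E\|\blh-\beta\|_\Sig^2\sim\tfrac14n^{2\alpha-2}+n^{-1}.
\]
For fixed $t$, the bound~\eqref{eq:simple} has this order, while the square
of~\eqref{eq:HKZ} has order $n^{\alpha-1}$. At $\alpha=1/2$, these orders are
$1/n$ and $1/\sqrt n$. Setting $w=1$ in~\eqref{eq:bs} and~\eqref{eq:R} would
predict $1/n$, which is too small by a power of $n$ when $\alpha>1/2$.
\end{example}

\begin{example}
Let $c=(w_0-w_1)/(2\lambda)$. Then $\bs=\beta$, so the expected error is
$\sim1/n$, although $\erg\sim n^{2\alpha-2}/4$. For $\alpha>1/2$, the fixed
design bias alone exceeds the whole random design error by a power of $n$.
\end{example}

\begin{example}
Let $y$ be a random sign independent of $x$. Then $\bs=\beta=0$, and the
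expected error is $\sim1/n$. The law of $x$, the vector $\beta$, and the
squared residual $(y-\ip{\beta,x})^2=1$ are all the same as in
Example~\ref{ex:1}. So these data do not determine the order of the error.
\end{example}

\section{Proofs of Theorems~\ref{thm:rem}, \ref{thm:tail},
and~\ref{thm:exp}}\label{sec:proofs}

Section~\ref{sec:basic} shows that the weight $w$ cancels the diagonal of the
second-order term of $\blh$, leaving a degenerate $U$-statistic.
Section~\ref{sec:second} bounds this statistic and proves
Theorem~\ref{thm:rem}. Sections~\ref{sec:tail} and~\ref{sec:exp} prove the
other two theorems.

As in~\cite{HKZ}, we work in $\lambda$-whitened coordinates. Define
\begin{gather*}
z:=\Sigl^{-1/2}x,\quad S:=\E[z\otimes z],\quad\Sh:=\Eh[z\otimes z],\quad
Z_i:=z_i\otimes z_i-S,\quad\Delta:=\Sh-S,\\
J:=I-S=\lambda\Sigl^{-1},\qquad
H:=J+\Sh=I+\Delta=\Sigl^{-1/2}(\Sigh+\lambda I)\Sigl^{-1/2},\\
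m:=\E[wrz],\quad g_i:=w_ir_iz_i-m,\quad u:=\frac1n\sum_{i=1}^ng_i,\quad
u_{-i}:=u-\frac{g_i}n,\\
f_0:=\Sigl^{1/2}(\bs-\beta),\qquad f:=f_0+u,\qquad\zeta:=\Sigl^{1/2}\rem .
\end{gather*}
Then $m=\Sigl^{1/2}\mu$, $u=\Sigl^{1/2}\lin$, $U=\E\|wrz\|_S^2$, and
$\|\blh-\beta\|_\Sig=\|f+\zeta\|_S$. We use repeatedly that $\|z\|^2\le L$
and $\|S\|\le\min\{1,L\}$.

\subsection{Basic properties of $\bs$}\label{sec:basic}

\begin{proof}[Proof of Proposition~\ref{p:dec}]
The identity holds because $\E u=0$ and $\E\|u\|_S^2=(U-\|m\|_S^2)/n$. Since
$\E[rz]=-Sf_0$ and $1-w=w\|z\|^2/n$, we have
$m=-Sf_0-\E[(\|z\|^2/n)\,wrz]$. Hence
$\|m\|_S\le\min\{1,L\}\sqrt{\es}+\gamma\sqrt U$, which gives both
inequalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shift}]
Subtracting the normal equation for $\bl$ from~\eqref{eq:normal} gives
\[
\bigl(J+\E[w\,z\otimes z]\bigr)\Sigl^{1/2}(\bs-\bl)=-\E[(1-w)\apl(x)z].
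\]
The operator in parentheses is at least $I/(1+\gamma)$. Because
$S\preceq I$, the right side has norm at most $[(1-w)\apl(x)]_2$. Finally,
$0\le1-w\le\min\{\gamma/(1+\gamma),\|z\|^2/n\}$.
\end{proof}

\begin{lemma}[Identity for the remainder]\label{l:id}
If $H$ is invertible, then $H\zeta=v$, where
\[
v:=-q+\frac{Su+\Sh m}{n},\qquad q:=\frac1{n^2}\sum_{i\ne j}Z_ig_j .
\]
\end{lemma}
\begin{proof}
The definition of $\blh$ and~\eqref{eq:normal} give $H(u+\zeta)=\Eh[rz]-m$.
By the choice of $w$, we have $(I+z\otimes z/n)wrz=rz$, so
$r_iz_i-m=g_i+(z_i\otimes z_i)(g_i+m)/n$. Averaging over $i$,
\[
H(u+\zeta)=u+\frac1{n^2}\sum_iZ_ig_i+\frac{Su+\Sh m}{n}.
\]
Now subtract $Hu=u+n^{-2}\sum_{i,j}Z_ig_j$.
\end{proof}

The norm $\|q\|$ may be much larger than $\sqrt\Rk$. The next lemma lets us
avoid it.

\begin{lemma}\label{l:det}
If $H\succeq cI$ with $c>0$, then for every vector $\theta$,
\begin{gather}
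\|H^{-1}\Sh\theta\|_S\le c^{-1/2}\|\theta\|_{\Sh},\qquad
\|H^{-1}S\theta\|_S\le c^{-1}\|S\|\,\|\theta\|_S,\label{eq:d1}\\
\|H^{-1}\theta\|_S\le(1+c^{-1})\|\theta\|_S+c^{-1/2}\|\theta\|_{\Sh},
\label{eq:d2}\\
\|H^{-1}\theta\|_{\Sh}\le\|\theta\|_{\Sh}+\|S\theta\|_{H^{-1}}.\label{eq:d3}
\end{gather}
\end{lemma}
\begin{proof}
Since $\Sh\preceq H$, the operator $G:=\Sh^{1/2}H^{-1}\Sh^{1/2}$ satisfies
$0\preceq G\preceq I$. So $\|H^{-1}\Sh\theta\|_H\le\|\theta\|_{\Sh}$. Together
with $S\preceq H/c$ and $\|S^{1/2}H^{-1}S^{1/2}\|\le\|S\|/c$, this
gives~\eqref{eq:d1}. From $H=I-S+\Sh$ we get
\[
H^{-1}\theta=(\theta-H^{-1}\Sh\theta)+H^{-1}S\theta,
\]
and~\eqref{eq:d2} follows. For~\eqref{eq:d3}, use
$\Sh^{1/2}(\theta-H^{-1}\Sh\theta)=(I-G)\Sh^{1/2}\theta$ and $\Sh\preceq H$.
\end{proof}

\subsection{Effect of the second-order term}\label{sec:second}

In this subsection and the next, primes denote independent copies of the
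sample. For a fixed $N\succeq0$, Lemma~\ref{l:bern} applied to
$\ip{z,Nz}\in[0,L\|N\|]$ gives
\begin{equation}\label{eq:tr}
\lp{\tr(\Sh N)}{p}\le C\bigl(\tr(SN)+p\gamma\|N\|\bigr).
\end{equation}

\begin{lemma}[Second-order term]\label{l:q}
Assume Condition~\ref{c:lev}, $p\ge2$, and $\E|y|^p<\infty$. With
$\Phi_p:=[\|u\|_{\Sh'}]_p$,
\[
\lp{\|q\|_S}{p}\le C\sqrt{p\gamma}\,\Phi_p,\qquad
\lp{\|q\|_{\Sh}}{p}\le C(\sqrt{p\gamma}+p\gamma)\Phi_p .
\]
\end{lemma}
\begin{proof}
Define $P,Q\ge0$ by
\[
P^2:=\frac1n\sum_i\ip{z_i',u_{-i}}^2,\qquad
Q^2:=\frac1{n^3}\sum_{i,j}\ip{z_i',g_j}^2=\sum_j\|g_j/n\|_{\Sh'}^2 .
\]
The second part of Lemma~\ref{l:mz}, conditionally on $\Sh'$, gives
$[Q]_p\le2\Phi_p$. Since $P\le\|u\|_{\Sh'}+Q$, we get $[P]_p\le3\Phi_p$. Two
applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\lp{\|u_{-i}\|_S}{p}\le\lp{\|u\|_S}{p}\le\Phi_p .
\end{equation}

By Lemma~\ref{l:decouple}, we may replace $S^{1/2}q$ by its decoupled version
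$\sum_i(Y_i-\E'Y_i)$. Here $Y_i:=n^{-1}\ip{z_i',u_{-i}}S^{1/2}z_i'$, and $\E'$
integrates over $(z_i')$ only. We have $\sum_i\|Y_i\|^2\le\gamma P^2$, so
Lemma~\ref{l:mz}, applied conditionally, proves the first claim.

For the second claim, let $e_1,\dotsc,e_n$ be the coordinate vectors of
$\R^n$. Then $\|q\|_{\Sh}$ is the norm of
\[
n^{-5/2}\sum_k\sum_{i\ne j}\ip{z_k,Z_ig_j}e_k=T_1+T_2+T_3,
\]
where $T_1$, $T_2$, and $T_3$ collect the terms with $k\notin\{i,j\}$, $k=j$,
and $k=i$. We decouple each of them by Lemma~\ref{l:decouple}.

The decoupled version of $T_1$ is $\sum_i(Y_i-\E'Y_i)$, now with
\[
Y_i:=n^{-3/2}\sum_{k\ne i}\ip{z_k'',z_i'}\ip{z_i',u_{-i}-g_k/n}e_k .
\]
Let $N:=n^{-2}\sum_i\ip{z_i',u_{-i}}^2z_i'\otimes z_i'$, so that
$\tr N\le\gamma P^2$. The triangle inequality and $|\ip{z_k'',z_i'}|\le L$
give
\[
\Bigl(\sum_i\|Y_i\|^2\Bigr)^{1/2}\le\tr(\Sh''N)^{1/2}+\gamma Q .
\]
As $N$ is independent of $\Sh''$, \eqref{eq:tr} yields
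$[\tr(\Sh''N)^{1/2}]_p\le C\sqrt{(1+p\gamma)\gamma}\,[P]_p$. By
Lemma~\ref{l:mz}, $[T_1]_p\le C(\sqrt{p\gamma}+p\gamma)\Phi_p$.

The decoupled version of $T_2$ has the same form, with
$Y_i:=n^{-5/2}\sum_{j\ne i}\ip{z_j,z_i'}\ip{z_i',g_j}e_j$. Here
$\sum_i\|Y_i\|^2\le\gamma^2Q^2$, so $[T_2]_p\le C\sqrt p\,\gamma\Phi_p$.

The decoupled version of $T_3$ is $n^{-3/2}\sum_i\ip{z_i',Z_i'u_{-i}}e_i$.
Since $\|z_i'\|_S\le L$,
\[
|\ip{z_i',Z_i'u_{-i}}|\le L|\ip{z_i',u_{-i}}|+L\|u_{-i}\|_S .
\]
So its norm is at most $\gamma P+\gamma(n^{-1}\sum_i\|u_{-i}\|_S^2)^{1/2}$.
By~\eqref{eq:jensen} and the triangle inequality in $L^{p/2}$,
$[T_3]_p\le C\gamma\Phi_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
On $\mathcal E$ we have $H\succeq0.07I$. Lemmas~\ref{l:id} and~\ref{l:det}
then give
\[
\|\zeta\|_S\le C\bigl(\|q\|_S+\|q\|_{\Sh}+\gamma\|u\|_S+\|m\|_{\Sh}/n\bigr).
\]
Apply Lemma~\ref{l:q} and~\eqref{eq:jensen}, with $p\gamma\le1$. For the last
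claim, take $p=2$ and use $\Phi_2^2=\E\|u\|_S^2\le U/n$ and
Proposition~\ref{p:dec}.
\end{proof}

\subsection{Effect of noise and approximation error}\label{sec:tail}

Assume the hypotheses of Theorem~\ref{thm:tail}. Let
$\Gamma:=\E[w^2(a(x)^2+\sigma^2)z\otimes z]$, so that $\tr(S\Gamma)=\bar U$
and $\|\Gamma\|\le\nu$.

\begin{lemma}[Linear term]\label{l:lin}
For a fixed vector $\theta$, $[\ip{\theta,u}]_t\le C\tau\|\theta\|$. For a
fixed $M\succeq0$, let $T:=\tr(M\Gamma)/n$ and $\tau_M:=\tau\|M\|^{1/2}$. Then
$\E\|u\|_M^2\le T$ and
\[
X:=\lp{\|u\|_M^2-\E\|u\|_M^2}{t}\le C\bigl(\tau_M\sqrt T+\tau_M^2\bigr).
\]
\end{lemma}
\begin{proof}
Write
\[
\ip{\theta,u}=(\Eh-\E)[w\,a(x)\ip{\theta,z}]+\Eh[w(y-\E[y|x])\ip{\theta,z}].
\]
Lemma~\ref{l:bern} bounds the first term by $C\tau\|\theta\|$ in $L^t$. Given
the covariates, the second is subgaussian with variance parameter
$\sigma^2\|\theta\|_{\Sh}^2/n$, and $[\|\theta\|_{\Sh}]_t\le C\|\theta\|$
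by~\eqref{eq:tr}. This proves the first claim.

The bound $\E\|u\|_M^2\le T$ follows from $\var(y|x)\le\sigma^2$. Split
$\|u\|_M^2=n^{-2}\sum_{i,j}\ip{g_i,Mg_j}$ into its diagonal and off-diagonal
parts. Condition~\ref{c:noise} implies
$\E[r^{2k}|x]\le C^kk!\,(a(x)^2+\sigma^2)^k$. With
$K:=\|M\|(b^2+\sigma^2L)$, it follows that
\[
\E\|g_1\|_M^{2k}\le4^k\,\E\|wrz\|_M^{2k}\le C^kk!\,K^{k-1}\tr(M\Gamma).
\]
Since $tK/n^2\le\tau_M^2$, Lemma~\ref{l:bern} bounds the centered diagonal
part by $C(\tau_M\sqrt T+\tau_M^2)$ in $L^t$.

For the off-diagonal part we use the random subset argument
of~\cite[Section~6.1]{Vershynin}. If $\mathcal I$ is a uniformly random subset
of the indices, then
\[
\sum_{i\ne j}\ip{g_i,Mg_j}
=4\,\E_{\mathcal I}\sum_{i\in\mathcal I,\,j\notin\mathcal I}\ip{g_i,Mg_j}.
\]
For fixed $\mathcal I$, replacing $g_j$ by $g_j'$ leaves the law of the inner
sum unchanged. The resulting sum is the conditional expectation of
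$n^2\ip{u,Mu'}$ given $(g_i)_{i\in\mathcal I}$ and
$(g_j')_{j\notin\mathcal I}$. So the off-diagonal part has $L^t$ norm at most
\[
4[\ip{u,Mu'}]_t\le C\tau_M\lp{\|u\|_M}{t}\le C\tau_M\sqrt{T+X},
\]
by the first claim. Thus $X\le C(\tau_M\sqrt T+\tau_M^2+\tau_M\sqrt X)$. As
$X$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We have $\|Z_1\|\le L$ and $\E[Z_1^2]\preceq LS$. For either sign and any
$s\ge2.6$, Lemma~\ref{l:matrix} gives
\[
\Pr\bigl(\lambda_{\max}(\pm\Delta)>\sqrt{2\gamma s}+\gamma s/3\bigr)
\le\dlt e^{-s/2}.
\]
For $s=2(\log\dlt+t)$ we have $\gamma s\le1/3$, and
$\sqrt{2/3}+1/9<0.93$. Hence $\Pr(\mathcal E)\ge1-e^{-t}$. Taking instead
$s=2(\log\dlt+s')$ and using $\sqrt{2\gamma s}+\gamma s/3\le1+\gamma s$ gives
$\Pr(\|\Sh\|>3+s'/t)\le e^{-s'}$ for all $s'\ge2$. Hence $[\|\Sh\|]_t\le C$.

Apply Lemma~\ref{l:lin} conditionally with $M=\Sh'$, and then~\eqref{eq:tr}
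with $N=\Gamma$. This gives
\[
\Phi_t\le C\lp{(\tr(\Sh'\Gamma)/n)^{1/2}+\tau\|\Sh'\|^{1/2}}{t}
\le C\Bigl(\sqrt{\bar U/n}+\tau\Bigr).
\]
Also $\|m\|=\|\E[w\,a(x)z]\|\le b$, so $[\|m\|_{\Sh'}]_t/n\le C\tau$.

Now use Markov's inequality, $\Pr(|Y|>e[Y]_t)\le e^{-t}$, with
Theorem~\ref{thm:rem} and with both parts of Lemma~\ref{l:lin}. With
probability at least $1-4e^{-t}$, the event $\mathcal E$ holds and
\begin{gather*}
\|\zeta\|_S\le C\Bigl(\delta\sqrt{\bar U/n}+\tau\Bigr),\qquad
|\ip{Sf_0,u}|\le C\tau\sqrt{\es},\\
\bigl|\|u\|_S^2-\E\|u\|_S^2\bigr|\le C\Bigl(\tau\sqrt{\bar U/n}+\tau^2\Bigr).
\end{gather*}
The first inequality is part~(1). The third gives
$\|u\|_S\le\sqrt{\bar U/n}+C\tau$, and hence part~(2). The last two, with
Proposition~\ref{p:dec}, give
\[
\bigl|\|f\|_S^2-\Rk\bigr|\le C\bigl(\gamma\Rk+\tau\sqrt{\bar\Rk}+\tau^2\bigr),
\]
and in particular $\|f\|_S\le C(\sqrt{\bar\Rk}+\tau)$. Part~(3) now follows
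from $|\|f+\zeta\|_S^2-\|f\|_S^2|\le2\|f\|_S\|\zeta\|_S+\|\zeta\|_S^2$.
\end{proof}

\subsection{Effect of errors in $\Sigh$ for bounded covariates}
\label{sec:exp}

Assume the hypotheses of Theorem~\ref{thm:exp}. The event $\mathcal E$ may
now be unlikely. In its place we have the sure bound
\begin{equation}\label{eq:sure}
\|z\|_{H^{-1}}^2\le\|z\|_{J^{-1}}^2=\|x\|^2/\lambda\le n\kappa .
\end{equation}
Let $(x_0,y_0)$ be one more independent pair. The use of exchangeability with
the Sherman--Morrison formula follows~\cite{MR}. Splitting the sample into
three blocks is a device also used in~\cite{DLDM}.

\begin{lemma}\label{l:split}
Let $F$ be a sum of square-integrable random vectors, each depending on at
most two of the pairs $(x_i,y_i)$, $0\le i\le n$. Then
$\E\|F\|_{H^{-1}}^2\le15(1+\kappa)\E\|F\|^2$.
\end{lemma}
\begin{proof}
Let $H_k:=J+n^{-1}\sum_{i=1}^kz_i\otimes z_i$, $W_k:=\E[H_k^{-1}]$, and
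$N:=S/(n(1+\kappa))$. The Sherman--Morrison formula and
$\|z_{k+1}\|_{H_k^{-1}}^2\le n\kappa$ give the first inequality in
\[
W_{k+1}\preceq W_k-\E[H_k^{-1}NH_k^{-1}]\preceq W_k-W_kNW_k
\preceq(W_k^{-1}+N)^{-1}.
\]
The second holds because $\E[(H_k^{-1}-W_k)N(H_k^{-1}-W_k)]\succeq0$. The
third is $I-G\preceq(I+G)^{-1}$ for $G=W_k^{1/2}NW_k^{1/2}$. By induction,
$W_k^{-1}\succeq J+kN$. Since $J+S=I$, we get $W_k\preceq5(1+\kappa)I$ for
$k\ge n/5$.

Partition $\{1,\dotsc,n\}$ into three blocks, each of size at least
$\lfloor n/3\rfloor\ge n/5$. Every term in the Hoeffding decomposition of $F$
involves at most two indices, so it misses some block. Group the terms by the
first block they miss. Then $F=F_1+F_2+F_3$, where the $F_l$ are orthogonal in
$L^2$ and $F_l$ is independent of block $l$. Let $H_{(l)}\preceq H$ be
obtained from $H$ by keeping only the sample points of block $l$. Then
\[
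\E\|F\|_{H^{-1}}^2\le3\sum_l\E\|F_l\|_{H_{(l)}^{-1}}^2
\le15(1+\kappa)\sum_l\E\|F_l\|^2=15(1+\kappa)\E\|F\|^2 .\qedhere
\]
\end{proof}

Put $\eta:=\sqrt{LU}/n$, so that $\eta^2=\gamma U/n\le\kappa\Rk$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}, part (1)]
We first bound $\zeta$ on the sample. Lemma~\ref{l:id}, \eqref{eq:d3}, and
$\Sh\preceq H$ give
\[
\|\zeta\|_{\Sh}\le\|q\|_{\Sh}+\|Sq\|_{H^{-1}}+\|Su+\Sh m\|_{H^{-1}}/n .
\]
We have $\|Sq\|\le\|q\|_S$, $[Su]_2\le\sqrt{LU}$, and
$[\Sh m]_2\le[\ip{z,m}z]_2\le\sqrt L\|m\|_S\le\sqrt{LU}$. So Lemma~\ref{l:q}
with $p=2$ and Lemma~\ref{l:split} give
\begin{equation}\label{eq:in}
\lp{\|\zeta\|_{\Sh}}{2}\le C\sqrt{1+\kappa}\,\eta .
\end{equation}

Let $\tilde\zeta$ and $\tilde v$ be the values of $\zeta$ and $v$ when pair
$n$ is replaced by pair $0$. The terms of $v$ that involve pair $n$ are
\[
-\frac1{n^2}\sum_{j<n}Z_ng_j,\qquad-\frac1{n^2}\sum_{i<n}Z_ig_n,\qquad
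\frac{Sg_n}{n^2},\qquad\frac{\ip{z_n,m}z_n}{n^2}.
\]
Both sums have orthogonal terms, and $\E\|Z_1\theta\|^2\le L\|\theta\|_S^2$
for fixed $\theta$. So each of the four has $L^2$ norm at most
$\sqrt{LU/n^3}=\eta/\sqrt n$. By Lemma~\ref{l:split},
\begin{equation}\label{eq:dv}
\lp{\|v-\tilde v\|_{H^{-1}}}{2}\le C\sqrt{1+\kappa}\,\eta/\sqrt n .
\end{equation}

Applying Lemma~\ref{l:id} to both samples gives
\begin{equation}\label{eq:swap}
H(\zeta-\tilde\zeta)=v-\tilde v
+\frac{\ip{z_0,\tilde\zeta}z_0-\ip{z_n,\tilde\zeta}z_n}{n}.
\end{equation}
Let $h_j:=\ip{z_n,H^{-1}z_j}/n$. The inner product of~\eqref{eq:swap} with
$H^{-1}z_n$ reads
\[
(1-h_n)\ip{z_n,\tilde\zeta}
=\ip{z_n,\zeta}-h_0\ip{z_0,\tilde\zeta}-\ip{z_n,H^{-1}(v-\tilde v)}.
\]
Since $H\succeq J+z_n\otimes z_n/n$, the Sherman--Morrison formula
and~\eqref{eq:sure} give $h_n\le\kappa/(1+\kappa)$. Thus
$\|z_n\|_{H^{-1}}\le\sqrt n$ and $|h_0|\le\sqrt\kappa$. By independence,
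$\E\ip{z_n,\tilde\zeta}^2=\E\|\zeta\|_S^2$. By exchangeability,
$\E\ip{z_n,\zeta}^2=\E\ip{z_0,\tilde\zeta}^2=\E\|\zeta\|_{\Sh}^2$. Taking
$L^2$ norms and using~\eqref{eq:in} and~\eqref{eq:dv},
\[
\lp{\|\zeta\|_S}{2}\le(1+\kappa)\Bigl((1+\sqrt\kappa)\lp{\|\zeta\|_{\Sh}}{2}
+\sqrt n\lp{\|v-\tilde v\|_{H^{-1}}}{2}\Bigr)\le C(1+\kappa)^2\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}, part (2)]
By Proposition~\ref{p:dec},
\[
\E\|\blh-\beta\|_\Sig^2-\Rk
=-\|m\|_S^2/n+\E\|\zeta\|_S^2+2\,\E\ip{Sf,\zeta}.
\]
The same proposition and part~(1) bound the first two terms as required. If
$\kappa>1$, the Cauchy--Schwarz inequality and $\E\|f\|_S^2\le\Rk$ handle the
third. So let $\kappa\le1$. Since $\zeta=v-\Delta\zeta$, it suffices to bound
$|\E\ip{Sf,v}|$ and $|\E\ip{Sf,\Delta\zeta}|$ by $C\kappa\Rk$.

Given any single pair, $q$ has conditional mean zero, so $\E\ip{Sf,q}=0$.
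Moreover, $\|Su\|_S/n\le\gamma\|u\|_S$, and Proposition~\ref{p:dec} gives
\[
\lp{\|\Sh m\|_S}{2}/n\le(1+\sqrt\gamma)\|m\|_S/n\le4\gamma\sqrt\Rk .
\]
Hence $|\E\ip{Sf,v}|\le5\gamma\Rk$.

For the other term, let $f_-:=f-g_n/n$. Both $f_-$ and $\tilde\zeta$ are
functions of the pairs other than $n$, so $\E\ip{Sf_-,Z_n\tilde\zeta}=0$. By
exchangeability,
\begin{equation}\label{eq:cross}
\E\ip{Sf,\Delta\zeta}=\E\ip{Sf,Z_n\zeta}
=\E\ip{Sf,Z_n(\zeta-\tilde\zeta)}+\E\ip{Sg_n/n,Z_n\tilde\zeta}.
\end{equation}
For a random vector $\theta$, put
$|\theta|_*^2:=\E[\ip{z_n,\theta}^2+\|\theta\|_S^2]$. By Cauchy--Schwarz,
$|\E\ip{\theta,Z_n\phi}|\le|\theta|_*|\phi|_*$. We have
\[
|Sg_n/n|_*\le\sqrt2\,\eta,\qquad|\tilde\zeta|_*\le C\eta,\qquad
|Sf|_*\le|Sf_-|_*+\sqrt2\,\eta\le C\sqrt\Rk,
\]
where the first uses $\|z_n\|_S^2\le L$ and the second uses part~(1).
Next, \eqref{eq:swap} and~\eqref{eq:sure} give
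\[
\|\zeta-\tilde\zeta\|_H\le\|v-\tilde v\|_{H^{-1}}
+\sqrt{\kappa/n}\,\bigl(|\ip{z_0,\tilde\zeta}|+|\ip{z_n,\tilde\zeta}|\bigr).
\]
By~\eqref{eq:dv}, \eqref{eq:in}, and part~(1), the right side has $L^2$ norm
at most $C\eta/\sqrt n$. By~\eqref{eq:sure}, both $z_n\otimes z_n$ and $S$ are
at most $n\kappa H$. Therefore $|\zeta-\tilde\zeta|_*\le C\sqrt\kappa\,\eta$,
and~\eqref{eq:cross} is at most
$C(\sqrt{\kappa\Rk}\,\eta+\eta^2)\le C\kappa\Rk$ in absolute value.
\end{proof}

\appendix

\section{Probability inequalities}\label{app}

The proofs rely on the following four published inequalities.

\begin{lemma}[Decoupling; {\cite[Theorem~3.1.1]{dlPG}}]\label{l:decouple}
Let $k\in\{2,3\}$ and $p\ge1$. Let $\xi_1,\dotsc,\xi_n$ be independent, and
let $(\xi_i^{(1)}),\dotsc,(\xi_i^{(k)})$ be independent copies of this
sequence. For vector-valued kernels $h_{i_1\dots i_k}$ with finite $p$-th
moments,
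\[
\Bigl[\sum h_{i_1\dots i_k}(\xi_{i_1},\dotsc,\xi_{i_k})\Bigr]_p\le
C\Bigl[\sum h_{i_1\dots i_k}(\xi^{(1)}_{i_1},\dotsc,\xi^{(k)}_{i_k})\Bigr]_p,
\]
where both sums run over $k$-tuples of distinct indices.
\end{lemma}

The next lemma combines symmetrization with the Khintchine--Kahane
inequality.

\begin{lemma}[Square function bounds;
{\cite[Lemma~6.3 and Theorem~4.7]{LT}}]\label{l:mz}
Let $p\ge2$, and let $Y_1,\dotsc,Y_n$ be independent random vectors in a
Euclidean space with finite $p$-th moments. Put
$V:=(\sum_i\|Y_i\|^2)^{1/2}$. Then
$[\sum_i(Y_i-\E Y_i)]_p\le C\sqrt p\,[V]_p$. If the $Y_i$ have mean zero, then
also $[V]_p\le2[\sum_iY_i]_p$.
\end{lemma}

\begin{lemma}[Bernstein moment bound;
{\cite[Theorems~2.3 and~2.10]{BLM}}]\label{l:bern}
Let $Y_1,\dotsc,Y_n$ be independent real random variables with
$\E|Y_i|^k\le k!\,VK^{k-2}$ for all integers $k\ge2$. Then
$[\sum_i(Y_i-\E Y_i)]_p\le C(\sqrt{pnV}+pK)$ for all $p\ge1$.
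\end{lemma}

\begin{lemma}[Matrix Bernstein bound; \cite{HKZm}]\label{l:matrix}
Let $X_1,\dotsc,X_n$ be independent copies of a symmetric random matrix $X$
with $\E X=0$, $\lambda_{\max}(X)\le K$ almost surely, $\|\E[X^2]\|\le V$, and
$\tr\E[X^2]\le Vk$. For every $s\ge2.6$,
\[
\Pr\biggl(\lambda_{\max}\Bigl(\frac1n\sum_iX_i\Bigr)>
\sqrt{\frac{2Vs}{n}}+\frac{Ks}{3n}\biggr)\le ke^{-s/2}.
\]
\end{lemma}

\end{document}
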